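\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{The Cayley transform in the Weyl theory\\ of Jacobi matrices with matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\WM}{{\mathbb W}}
\newcommand{\HH}{{\bf H}}
\newcommand{\UU}{{\bf U}}
\newcommand{\Ab}{{\bf A}}
\newcommand{\Cb}{{\bf C}}
\newcommand{\Eb}{{\bf E}}
\newcommand{\Kb}{{\bf K}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\zb}{{\overline{z}}}
\newcommand{\wb}{{\overline{\zeta}}}
\newcommand{\pD}{\psi^{{\rm D},z}}
\newcommand{\pA}{\psi^{{\rm A},z}}
\newcommand{\tp}{\tilde{\psi}}
\newcommand{\Ran}{\operatorname{Ran}}
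\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\maketitle

\begin{abstract}
The center of the Weyl disc of a block Jacobi matrix can be read off from the
first diagonal block of the Cayley transform of the minimal operator, and the
radii from the first diagonal blocks of the projections on the deficiency spaces.
This gives a short proof of Schulz-Baldes' formula for the Green matrix of the
maximal symmetric extensions, for arbitrary deficiency indices and without
Wronskians or isotropic subspaces. The partial isometry in the formula is obtained
in closed form, and two points of the original statement are corrected. The shape
of the Weyl discs follows from Pythagoras' theorem.
\end{abstract}

\section{Introduction}

The extension theory of Jacobi matrices with matrix entries goes back to Krein
\cite{Kre} and Berezanskii \cite{Ber}. Matrix Weyl discs and their limits were
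studied by Fukushima \cite{Fuk} and Orlov \cite{Orl}, and they have recently been
used to compute deficiency indices of bosonic operators \cite{FSBL}. These indices
need not be equal \cite{Dyu}. The link between the limit disc and the
von Neumann extensions for arbitrary indices is the subject of the paper
\cite{SB} by Schulz-Baldes. Resolvent formulas of a different shape, namely of
Nevanlinna type, can be found in \cite{Sim,Yaf} for scalar entries and in
Zagorodnyuk's work \cite{Zag} for the general matrix moment problem.

\vspace{.2cm}

The main result of \cite{SB}, its Theorem~6, concerns the maximal symmetric
extension given by a von Neumann isometry $V$ at an energy $\zeta$ in the upper
half-plane. It expresses the Green matrix of this extension at any other such
energy $z$ as
$$
G^z_V\;=\;S^z+(R^z)^{\frac12}\,W^z_V\,(-R^{\zb})^{\frac12}\;.
$$
Here $S^z$ is the center and $R^z$, $-R^\zb$ are the radii of the Weyl limit disc,
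and $W^z_V$ is an explicit partial isometry with $W^\zeta_V=-\imath V^*$. The proof
in \cite{SB} analyzes a degenerate limit of Wronskian forms, counts the dimensions
of its isotropic subspaces, and matches them with the domain of the adjoint
operator by means of limit Wronskians.

\vspace{.2cm}

None of these steps is needed in the proof given here (Theorem~\ref{theo-green}).
One orthogonal decomposition at finite volume identifies the center with a block
of the Cayley transform and the radii with blocks of two projections
(Proposition~\ref{prop-finite}). The infinite volume limit is then the limit of an
increasing sequence of projections (Proposition~\ref{prop-limit}). After that, the
formula for $G^z_V$ is the first diagonal block of von Neumann's formula for the
Cayley transform of the extension, and $W^z_V$ comes from the resolvent identity.
The only result taken from the literature is von Neumann's theory, which is needed
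anyway to define the extensions and is stated in the appendix.
Section~\ref{sec-discs} is not used in this proof. It derives the Weyl discs from
the same decomposition and reproves the finite volume Theorem~1 of \cite{SB}.

\vspace{.2cm}

The statement in \cite{SB} (we refer to the arXiv version throughout) has to be
amended in two places. For unequal deficiency indices, the resolvent it uses does
not exist and must be replaced by that of the adjoint extension. Furthermore, its
recipe for $W^z_V$ at $z\neq\zeta$ is incorrect in general, and we give a formula
built from the same data. Both points are justified after
Theorem~\ref{theo-green}.

\vspace{.2cm}

The tools are classical. Describing the resolvent at $z$ by an operator between
the deficiency spaces at $z$ and $\zb$ is the approach of \v{S}traus \cite{Str}.
The closest use of the Cayley transform known to us is in \cite{Zag}, where the
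answer is expressed through Gram-Schmidt bases and the inverse of an infinite
matrix instead of $S^z$ and $R^z$. The formula for the radius is the reproducing
property of the Christoffel-Darboux kernel \cite{Akh}, and the map between
deficiency spaces in the last step is familiar from Krein's resolvent formula
\cite{AG}. What this note adds is the identification of the center in
Proposition~\ref{prop-finite} and the resulting short route to the theorem.

\vspace{.2cm}

\noindent {\bf Notations:} We keep close to \cite{SB}. The blocks have size $L$ and
$\Hh=\ell^2(\NN,\CC^L)$. The subspace of vectors supported on the sites $1,\dots,N$
is $\Hh_N$, with $\Hh_0=\{0\}$, and $\chi_N$ is the restriction to these sites. The
map $\pi_n:\CC^L\to\Hh$ embeds at site $n$. A sequence $\phi=(\phi_n)_{n\geq1}$ of
$L\times L$ matrices is viewed as a map from $\CC^L$ to sequences of vectors, and
$\langle\phi|\psi\rangle_N=\sum_{n=1}^N\phi_n^*\psi_n$. We set
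$\im A=(A-A^*)/2\imath$ and $|A|=(A^*A)^{1/2}$. The energy $z$ is always non-real,
$\eta=\im z$, and $\sigma$ is the sign of $\eta$.

\section{Radius and center at finite volume}
\label{sec-finite}

Given invertible matrices $(T_n)_{n\geq2}$ and self-adjoint matrices
$(V_n)_{n\geq1}$ of size $L$, let $H$ act on arbitrary sequences by
$$
(H\phi)_n\;=\;T_{n+1}\phi_{n+1}+V_n\phi_n+T_n^*\phi_{n-1}\;,\qquad n\geq1\;,
$$
the last term being absent for $n=1$. The Dirichlet and anti-Dirichlet solutions
are the matrix sequences determined by
$$
(H-z)\pD=\nul\;,\quad\pD_1=\one\;,\qquad\qquad
(H-z)\pA=-\pi_1\;,\quad\pA_1=\nul\;.
$$
Since the $T_n$ are invertible, for $v\in\CC^L$ one has
\begin{equation}
\label{eq-unique}
(H-z)\phi=\pi_1v\ \mbox{ on the sites }n<N
\quad\Longleftrightarrow\quad
\chi_N\phi=\chi_N(\pD\phi_1-\pA v)\;.
\end{equation}

\begin{defini}
The radial and center operators at volume $N\geq1$ are
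$$
R^z_N\;=\;\bigl[\,2\eta\,\langle\pD|\pD\rangle_N\bigr]^{-1}\;,\qquad
S^z_N\;=\;R^z_N\,\bigl[\,\imath\,\one+2\eta\,\langle\pD|\pA\rangle_N\bigr]\;.
$$
\end{defini}

These are the operators of \cite{SB}, written in terms of the solutions. The
inverse exists because $\pD_1=\one$, and $|R^z_N|=\sigma R^z_N$.

\vspace{.2cm}

Let $\HH$ be the closure of $H$ on the finitely supported vectors. It is symmetric.
Denote by $\Pi^z$ the orthogonal projection on the deficiency space
$\Nn_z=\Ran(\HH-\zb)^\perp$, which consists of the solutions $u\in\Hh$ of $Hu=zu$,
and set $n_z=\dim\Nn_z$. The Cayley transform of $\HH$, extended by zero, is
$$
\Cb^z\;=\;(\HH-z)(\HH-\zb)^{-1}(\one-\Pi^z)\;.
$$
It maps $\Nn_z^\perp$ isometrically onto $\Nn_\zb^\perp$, and $(\Cb^z)^*=\Cb^\zb$.
To obtain finite volume versions, let $\Eb^z_N$ be the orthogonal projection on
the subspace $(H-\zb)\Hh_{N-1}$ of $\Hh_N$, and put
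$$
\Pi^z_N\;=\;\chi_N-\Eb^z_N\;,\qquad\Cb^z_N\;=\;\Cb^z\,\Eb^z_N\;.
$$
A vector $u\in\Hh_N$ is orthogonal to $(H-\zb)\Hh_{N-1}$ exactly when $Hu=zu$ on the
sites $n<N$. By \eqref{eq-unique}, $\Pi^z_N$ is therefore the orthogonal projection
on $\chi_N\pD\CC^L$.

\begin{proposi}
\label{prop-finite}
For all $N\geq1$,
\begin{align}
\Pi^z_N\,\pi_1&\;=\;2\eta\;\chi_N\,\pD R^z_N\;,\label{eq-radius}\\
\Cb^\zb_N\,\pi_1&\;=\;\pi_1+(z-\zb)\,\chi_N\bigl(\pD S^z_N-\pA\bigr)\;.\label{eq-center}
\end{align}
\end{proposi}

\noindent {\bf Proof.} The projection on the range of an injective map $X$ is
$X(X^*X)^{-1}X^*$. For $X=\chi_N\pD$ one has $X^*\pi_1=\one$, which gives
\eqref{eq-radius}. Next let $v\in\CC^L$ and decompose orthogonally
$$
\pi_1v\;=\;(H-z)f+u\;,\qquad f\in\Hh_{N-1}\;,\quad u=\Pi^\zb_N\pi_1v\;.
$$
Then
$$
\Cb^\zb_N\pi_1v\;=\;(H-\zb)f\;=\;\pi_1v+(z-\zb)\phi\;,\qquad
\phi\;=\;f-\frac{u}{z-\zb}\;\in\;\Hh_N\;.
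$$
On the sites $n<N$ one has $Hu=\zb u$, and hence $(H-z)\phi=(H-z)f+u=\pi_1v$. Thus
$\phi=\chi_N(\pD\phi_1-\pA v)$ by \eqref{eq-unique}. Finally, $(H-\zb)f$ is
orthogonal to $\chi_N\pD\CC^L$, that is,
$$
v+2\imath\eta\,\bigl(\langle\pD|\pD\rangle_N\,\phi_1-\langle\pD|\pA\rangle_N\,v\bigr)\;=\;0\;.
$$
This says that $\phi_1=S^z_Nv$. \hfill $\Box$

\section{The limit of infinite volume}
\label{sec-limit}

\begin{proposi}
\label{prop-limit}
The limits $R^z=\lim_NR^z_N$ and $S^z=\lim_NS^z_N$ exist, and
\eqref{eq-radius} and \eqref{eq-center} remain valid with $\chi_N$ and the index
$N$ omitted. In particular,
\begin{equation}
\label{eq-blocks}
\pi_1^*\,\Pi^z\,\pi_1\;=\;2\eta\,R^z\;,\qquad
\pi_1^*\,\Cb^\zb\,\pi_1\;=\;\one+(z-\zb)\,S^z\;,
\end{equation}
and $(S^z)^*=S^\zb$. Moreover,
\begin{equation}
\label{eq-normalized}
\tp^z\;=\;\pD\,(2\eta R^z)^{\frac12}
\end{equation}
is a partial isometry from $\Ker(R^z)^\perp$ onto $\Nn_z$. Hence $R^z$ has rank $n_z$.
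\end{proposi}

\noindent {\bf Proof.} The spaces $(H-\zb)\Hh_{N-1}$ increase with $N$, and their
union is dense in $\Ran(\HH-\zb)$ by the definition of $\HH$. So
$\Eb^z_N\to\one-\Pi^z$, $\Pi^z_N\to\Pi^z$ and $\Cb^z_N\to\Cb^z$ strongly. The first
entries of \eqref{eq-radius} and \eqref{eq-center} now show that $R^z_N$ and $S^z_N$
converge and that \eqref{eq-blocks} holds. The other entries then converge as well.
Taking adjoints in \eqref{eq-blocks} gives $(S^z)^*=S^\zb$.

With $\rho=2\eta R^z$ we have found $\Pi^z\pi_1=\pD\rho$ and
$(\Pi^z\pi_1)^*\,\Pi^z\pi_1=\rho$. Therefore $\tp^z=\pD\rho^{1/2}$ is the partial
isometry in the polar decomposition of $\Pi^z\pi_1$. Its range is all of $\Nn_z$: a
vector $u\in\Nn_z$ orthogonal to $\Ran(\Pi^z\pi_1)$ has $u_1=0$, so that $u=0$ by
\eqref{eq-unique}. \hfill $\Box$

\vspace{.2cm}

We write $P^z_+=(\tp^z)^*\tp^z$ for the projection on $\Ker(R^z)^\perp$. The
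normalized Dirichlet solution of \cite{SB} differs from $\tp^z$ by a phase that is
independent of $z$ and cancels in all formulas below.

\section{Weyl discs and Weyl surfaces}
\label{sec-discs}

For an $L\times L$ matrix $G$, set $\phi_G=\pD G-\pA$ and
$$
F_N(G)\;=\;2\eta\,\langle\phi_G|\phi_G\rangle_N-2\im G\;.
$$
This is the matrix denoted by $\Phi_G^*{\cal Q}^z_N\Phi_G$ in \cite{SB}. We allow
$N=\infty$ if $\phi_G$ is square summable. In that case $\chi_\infty=\one$,
$R^z_\infty=R^z$, and so on.

\begin{defini}
The Weyl disc $\WM^z_N$, the closed Weyl disc and the Weyl surface are the sets of
$G$ with $\sigma F_N(G)<\nul$, $\sigma F_N(G)\leq\nul$ and $F_N(G)=\nul$,
respectively. For $N=\infty$, the last two are called the Weyl limit disc and the
Weyl limit surface.
\end{defini}

As $\sigma F_N(G)$ increases with $N$, the limit disc is the intersection of the
closed discs.

\begin{proposi}
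\label{prop-ball}
Let $1\leq N\leq\infty$, and let $P^z_N$ be the projection on $\Ker(R^z_N)^\perp$.
The map
$$
W\;\mapsto\;S^z_N+|R^z_N|^{\frac12}\,W\,|R^\zb_N|^{\frac12}
$$
is a bijection from the contractions $W=P^z_NWP^\zb_N$ onto the closed Weyl disc.
The Weyl surface corresponds to $W^*W=P^\zb_N$. For finite $N$, the disc $\WM^z_N$
corresponds to $\|W\|<1$.
\end{proposi}

\noindent {\bf Proof.} By \eqref{eq-center},
$$
\pi_1+(z-\zb)\chi_N\phi_G\;=\;\Cb^\zb_N\pi_1+(z-\zb)\,\chi_N\pD\,(G-S^z_N)\;.
$$
This is square summable if and only if $G-S^z_N=|R^z_N|^{1/2}Y$ with $Y=P^z_NY$.
For finite $N$ this is no restriction, and for $N=\infty$ it follows from
$\Nn_z=\tp^z\CC^L$. Now we compute the Gram matrix $X^*X$ of each term $X$. For the
left side it is $\one+2\eta F_N(G)$. For the two summands on the right it is
$\one-\pi_1^*\Pi^\zb_N\pi_1=\one-2|\eta|\,|R^\zb_N|$ and $2|\eta|\,Y^*Y$. Their
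ranges are orthogonal, so
$$
\sigma F_N(G)\;=\;Y^*Y-|R^\zb_N|\;.
$$
The right side is non-positive exactly when $Y=W|R^\zb_N|^{1/2}$ with a contraction
$W=P^z_NWP^\zb_N$, which is unique. It then equals
$|R^\zb_N|^{1/2}(W^*W-P^\zb_N)|R^\zb_N|^{1/2}$, and all claims follow. \hfill $\Box$

\vspace{.2cm}

For finite $N$ and a boundary condition $Z$ with $\sigma\im Z\geq\nul$, consider
$H^N_Z=\chi_NH\chi_N-\pi_NZ\pi_N^*$ on $\Hh_N$. Since
$\sigma\im(H^N_Z-z)\leq-|\eta|$, the Green matrix
$G^z_N(Z)=\pi_1^*(H^N_Z-z)^{-1}\pi_1$ is defined.

\begin{theo}
\label{theo-finite}
Let $2\leq N<\infty$.

\vspace{.1cm}

\noindent {\rm (i)} If $Z$ is self-adjoint, then $G^z_N(Z)$ lies on the Weyl surface.

\vspace{.1cm}

\noindent {\rm (ii)} The map $Z\mapsto G^z_N(Z)$ is a diffeomorphism from
$\{Z\,|\,\sigma\im Z>\nul\}$ onto $\WM^z_N$.

\vspace{.1cm}

\noindent {\rm (iii)} One has $\WM^z_N\subset\WM^z_{N-1}$ and
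$\overline{\WM^z_{N+1}}\subset\WM^z_{N-1}$.
\end{theo}

\noindent {\bf Proof.} For $v\neq0$ the sequence $\phi_Gv$ cannot vanish on two
consecutive sites, because solving $(H-z)\phi_Gv=\pi_1v$ backwards would give $v=0$.
Hence $\sigma F_{N+1}(G)>\sigma F_{N-1}(G)$, and (iii) follows.

Set $a=T_{N+1}(\phi_G)_{N+1}$ and $b=(\phi_G)_N$. Then
\begin{equation}
\label{eq-boundary}
(H^N_Z-z)\,\chi_N\phi_G\;=\;\pi_1-\pi_N(a+Zb)\;.
\end{equation}
Together with \eqref{eq-unique}, this shows that $G=G^z_N(Z)$ if and only if $a=-Zb$.
In that case $b$ is invertible, by the first sentence of the proof. Taking $Z=\nul$ in
\eqref{eq-boundary}, multiplying by $(\chi_N\phi_G)^*$ and passing to imaginary parts
gives $F_N(G)=2\im(b^*a)$ for every $G$. Thus $F_N(G^z_N(Z))=-2\,b^*(\im Z)\,b$. This
proves (i) and shows that the map in (ii) takes values in $\WM^z_N$. Conversely, if
$G\in\WM^z_N$, then $\sigma\im(b^*a)<\nul$. So $b$ is invertible, and $Z=-ab^{-1}$ is
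the unique preimage of $G$ and satisfies $\sigma\im Z>\nul$. The map and its inverse
are rational, hence smooth. \hfill $\Box$

\section{The Green matrix of the maximal symmetric extensions}
\label{sec-green}

Fix a non-real $\zeta$, in either half-plane, with $n_\zeta\leq n_\wb$. Let
$V=P^\wb_+VP^\zeta_+$ be a matrix with $V^*V=P^\zeta_+$. Then
$$
\UU_V\;=\;\Cb^\zeta+\tp^\wb\,V\,(\tp^\zeta)^*
$$
is an isometry on $\Hh$. By Proposition~\ref{prop-vN}, it is the Cayley transform
at $\zeta$ of the maximal symmetric extension
$\HH_V=(\wb\,\UU_V-\zeta)(\UU_V-\one)^{-1}$ of $\HH$. Every maximal symmetric
extension arises from exactly one $V$, and $\HH_V$ is self-adjoint if and only if
$n_\zeta=n_\wb$.

From now on $z$ lies in the same half-plane as $\zeta$. Since
$\Ran(\HH_V-\wb)=\Hh$, the point $\zb$ is in the resolvent set of $\HH_V$, and we
can define
\begin{equation}
\label{eq-greendef}
G^\zb_V\;=\;\pi_1^*(\HH_V-\zb)^{-1}\pi_1\;,\qquad
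G^z_V\;=\;(G^\zb_V)^*\;=\;\pi_1^*(\HH_V^*-z)^{-1}\pi_1\;.
\end{equation}
The dependence on the energy will be expressed by the $L\times L$ matrices
\begin{equation}
\label{eq-M}
M(\lambda)\;=\;(\wb-\lambda)\,V\,(\tp^\zeta)^*\tp^\lambda\;-\;(\zeta-\lambda)\,(\tp^\wb)^*\tp^\lambda\;,
\qquad\im\lambda\neq0\;.
\end{equation}

\begin{theo}
\label{theo-green}
One has
\begin{equation}
\label{eq-green}
G^z_V\;=\;S^z+|R^z|^{\frac12}\,W^z_V\,|R^\zb|^{\frac12}\;,
\end{equation}
where $W^z_V$ is a partial isometry from a subspace of $\Ker(R^\zb)^\perp$ onto
$\Ker(R^z)^\perp$. The matrix $M(\zb)$ maps $\Ker(R^\zb)^\perp$ bijectively onto
$\Ker(R^\wb)^\perp$, and with the inverse taken between these spaces,
\begin{equation}
\label{eq-W}
W^z_V\;=\;-\,\imath\,\sigma\,\bigl(M(\zb)^{-1}M(z)\bigr)^*\;,\qquad
W^\zeta_V\;=\;-\,\imath\,\sigma\,V^*\;.
\end{equation}
\end{theo}

For $\im z>0$ one has $\sigma=1$, $|R^z|=R^z$ and $|R^\zb|=-R^\zb$, so this is the
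formula of the introduction.

\vspace{.2cm}

\noindent {\bf Proof.} The Cayley transform of $\HH_V$ at $z$,
$$
\UU^z\;=\;(\HH_V-z)(\HH_V-\zb)^{-1}\;=\;\one+(\zb-z)(\HH_V-\zb)^{-1}\;,
$$
is an isometry on $\Hh$. It agrees with $\Cb^z$ on $\Nn_z^\perp$ and thus maps this
space onto $\Nn_\zb^\perp$. Consequently it maps $\Nn_z$ into $\Nn_\zb$, that is,
\begin{equation}
\label{eq-Uz}
\UU^z\;=\;\Cb^z+\tp^\zb\,V^z\,(\tp^z)^*\;,\qquad
V^z=P^\zb_+V^zP^z_+\;,\quad(V^z)^*V^z=P^z_+\;.
\end{equation}
Clearly $V^\zeta=V$. Take the adjoint of \eqref{eq-Uz} and then its first diagonal
block. By \eqref{eq-blocks} and \eqref{eq-normalized}, the result is
$$
\one+(z-\zb)\,G^z_V\;=\;\one+(z-\zb)\,S^z+2|\eta|\;|R^z|^{\frac12}\,(V^z)^*\,|R^\zb|^{\frac12}\;.
$$
This is \eqref{eq-green} with $W^z_V=-\imath\sigma(V^z)^*$.

It remains to compute $V^z$. Set
$$
\Ab_\lambda\;=\;(\HH_V-\lambda)(\HH_V-\wb)^{-1}\;=\;\one+(\wb-\lambda)(\HH_V-\wb)^{-1}
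\;=\;\frac{(\wb-\lambda)\,\UU_V-(\zeta-\lambda)}{\wb-\zeta}\;.
$$
Because $(\tp^\wb)^*\UU_V=V(\tp^\zeta)^*$, we have
$M(\lambda)=(\wb-\zeta)\,(\tp^\wb)^*\Ab_\lambda\tp^\lambda$. The resolvent identity
gives $\Ab_\zb(\HH_V-\zb)^{-1}=(\HH_V-\wb)^{-1}$, and therefore $\Ab_\zb\UU^z=\Ab_z$.
Applying this to $\tp^z$ and using $\UU^z\tp^z=\tp^\zb V^z$ yields
$$
M(\zb)\,V^z\;=\;M(z)\;.
$$
Finally, $\Ab_\zb$ is injective. Since $\HH_V\subset\HH^*$, every $u\in\Nn_\zb$
satisfies
$$
(\HH^*-\wb)\,\Ab_\zb\,u\;=\;(\zb-\wb)\,u+(\wb-\zb)\,u\;=\;0\;.
$$
So $\Ab_\zb$ maps $\Nn_\zb$ into $\Nn_\wb$, and onto it because the dimensions agree.
This is the asserted invertibility of $M(\zb)$. \hfill $\Box$

\begin{coro}
The map $V\mapsto G^\zb_V$ is a bijection onto the Weyl limit surface at $\zb$. If the
deficiency indices are equal, then $V\mapsto G^z_V$ is also a bijection onto the Weyl
limit surface at $z$.
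\end{coro}

\noindent {\bf Proof.} By Proposition~\ref{prop-vN}, both $V$ and $V^z$ parametrize the
maximal symmetric extensions. Hence $V^z$ runs exactly once through all isometries
from $P^z_+\CC^L$ into $P^\zb_+\CC^L$, and for equal indices these are onto. Now compare
\eqref{eq-green} and its adjoint with Proposition~\ref{prop-ball}. \hfill $\Box$

\vspace{.2cm}

We close with the two differences from \cite{SB}. First, $G^z_V$ is defined there for
$\im z>0$ and $n_z\leq n_\zb$ as $\pi_1^*(\HH_V-z)^{-1}\pi_1$. For equal indices this
is \eqref{eq-greendef}. For $n_z<n_\zb$, however, $\Ran(\HH_V-z)^\perp$ is a non-zero
subspace of $\Nn_\zb$, and non-zero vectors of $\Nn_\zb$ have a non-zero first entry.
So $(\HH_V-z)^{-1}\pi_1v$ fails to exist for some $v$. Whenever it does exist, its
first entry is $G^z_Vv$, because $\HH_V\subset\HH_V^*$. One could instead repair the
statement by reversing the inequality between the indices. That version is also
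contained in Theorem~\ref{theo-green}: take $\im\zeta<0$ and use $G^\zb_V$.

\vspace{.2cm}

Second, the calculation of $W^z_V$ in \cite{SB} treats $\Nn_z\dotplus\Nn_\zb$ as a
subspace of $\Hh$ that is independent of $z$, which is true only modulo the domain of
$\HH$. For $L=1$ it determines $V^z$ by requiring $\tp^\zb V^z-\tp^z=(\UU^z-\one)\tp^z$
to be orthogonal to a fixed vector $\phi_\perp\neq0$. No such vector exists for a real
scalar Jacobi matrix in the limit circle case. In that case $\pD\in\Hh$ depends
continuously on $z\in\CC$, and $\HH_V$ has an orthonormal basis of eigenvectors
\cite{Sim}. If $z$ tends vertically to an eigenvalue, then $\tp^z$ tends to a
normalized eigenvector $e$, and $\UU^ze=-e$. Thus $(\UU^z-\one)\tp^z\to-2e$, so
$\phi_\perp$ would be orthogonal to every eigenvector. Formula \eqref{eq-W} replaces
this recipe. It uses the same ingredients, namely $V$ and the scalar products of the
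normalized Dirichlet solutions.

\section*{Appendix: von Neumann's theory}

The following standard facts are proved in \cite[Chapters 3 and 13]{Sch}; see also
\cite{AG}.

\begin{proposi}
\label{prop-vN}
Let $\Kb$ be a densely defined closed symmetric operator and $z$ a non-real number.

\vspace{.1cm}

\noindent {\rm (i)} The operator $\Kb-\zb$ is injective and has closed range. The
orthogonal complement of the range is $\Ker(\Kb^*-z)$, and its dimension depends only
on the sign of $\im z$.

\vspace{.1cm}

\noindent {\rm (ii)} The Cayley transform $(\Kb-z)(\Kb-\zb)^{-1}$ maps $\Ran(\Kb-\zb)$
isometrically onto $\Ran(\Kb-z)$.

\vspace{.1cm}

\noindent {\rm (iii)} Taking Cayley transforms at $z$ is an inclusion preserving bijection
from the closed symmetric extensions of $\Kb$ onto the closed isometric extensions $\UU$
of the Cayley transform of $\Kb$. Its inverse is
$\UU\mapsto(\zb\,\UU-z)(\UU-\one)^{-1}$, and the self-adjoint extensions correspond
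to unitary $\UU$.
\end{proposi}

\end{document}
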